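\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Prob}[Thm]{Problem}

\newcommand{\CA}{\mathcal A}
\newcommand{\CF}{\mathcal F}
\newcommand{\CM}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\tf}{\widetilde f}
\newcommand{\tJ}{\widetilde J}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Weakly associative Kubo--Ando means: a characterization without symmetry or regularity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the operation $A\diamond B=g(A\sigma B)$, built from a Kubo--Ando mean $\sigma$ and a function $g$, obeys Moln\'ar's weak associative law $(A\diamond I)\diamond B=A\diamond(I\diamond B)$. The work of Moln\'ar and of Grabovsky, Milton and Welters settles this on $B(H)$ when $\sigma$ is symmetric and $g$ is an increasing homeomorphism. Here the mean is arbitrary, the algebra is any noncommutative unital $C^*$-algebra, and $g$ need only be a function for which the operation makes sense. For matrices this is no restriction at all. Unless the mean is trivial or the triple product is constant, the law forces $\sigma$ to be symmetric, and we list all pairs $(\sigma,g)$. We also solve the problem on every unital $C^*$-algebra when $g$ is replaced by an arbitrary injective transformation of the positive cone. The underlying functional equation leads to a nonsymmetric extension of the Moln\'ar class, for which we give a parametrization and sharp pointwise bounds.
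\end{abstract}

\section{Introduction}

The following notation is used throughout:
\begin{itemize}
\item $\CA$ is a $C^*$-algebra with unit $I$, and $\CA^{++}$ is the set of its positive invertible elements. The spectrum of $A$ is $\spec(A)$.
\item $B(H)$ is the algebra of bounded operators on a complex Hilbert space $H$, and $M_2=B(\mathbb C^2)$.
\item $\CA_c$ is the set of elements annihilated by all irreducible representations of $\CA$ of dimension at least two. Thus $\CA_c=\CA$ if $\CA$ is commutative, and $B(H)_c=\{0\}$ if $\dim H\ge2$.
\item $OM_+$ is the set of operator monotone functions $f:(0,\infty)\to[0,\infty)$.
\item $f[s_1,s_2]=(f(s_1)-f(s_2))/(s_1-s_2)$, with $f[s,s]=f'(s)$.
\end{itemize}

Kubo and Ando \cite{KA} studied the binary operations on positive operators that are jointly monotone, obey the transformer inequality, and are continuous along decreasing sequences. They showed that in infinite dimensions these operations, called \emph{connections}, are given on invertible operators by
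\begin{equation}\label{KA}
A\sigma B=A\sigma_fB=A^{1/2}f(A^{-1/2}BA^{-1/2})A^{1/2},\qquad f\in OM_+.
\end{equation}
This formula makes sense on every cone $\CA^{++}$. The connection is a \emph{mean} if its \emph{representing function} $f$ has $f(1)=1$. It is \emph{symmetric} if $A\sigma B=B\sigma A$, that is, if $f$ equals
\[
\tf(x)=xf(1/x).
\]
We call the means $A\sigma B=A$ and $A\sigma B=B$ \emph{trivial}. The geometric mean $\#$ has $f(x)=\sqrt x$, and the \emph{power means} have
\begin{equation}\label{power}
f_{r,t}(x)=(1-t+tx^r)^{1/r},\qquad 0<|r|\le1,\quad 0<t<1.
\end{equation}
The arithmetic mean $\nabla$ and the harmonic mean $!$ correspond to $f_{1,1/2}$ and $f_{-1,1/2}$. The functions $x^t$ are not counted among the power means.

Associativity was used by Nishio and Ando \cite{NA} to characterize the parallel sum. Moln\'ar \cite{Mol} considered the operations $A\diamond B=g(A\sigma B)$, where $g:(0,\infty)\to(0,\infty)$, under the \emph{weak associative law}
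\begin{equation}\label{WA}
(A\diamond I)\diamond B=A\diamond(I\diamond B),\qquad A,B\in\CA^{++}.
\end{equation}
For positive $c\ne1$, let $\CM_c$ be the set of representing functions of symmetric means such that $f(c^2x)=cf(x)$ for all $x>0$. The union of the sets $\CM_c=\CM_{1/c}$ is the \emph{Moln\'ar class}.

\begin{Thm}[Moln\'ar \cite{Mol}]\label{th:Mol}
Let $\CA=B(H)$ with $\dim H\ge2$, let $\sigma=\sigma_f$ be a symmetric mean, and let $g$ be an increasing homeomorphism of $(0,\infty)$. If \eqref{WA} holds, then $g\circ f$ is the identity, or $f$ is in the Moln\'ar class, or $\sigma\in\{\nabla,!\}$.
\end{Thm}

Moln\'ar asked whether his class contains anything besides $\sqrt x$. Grabovsky, Milton and Welters showed that it does, and they found all of its members. To state their result, put $\ell(\lambda)=e^\lambda/(1+e^\lambda)$ and
\begin{equation}\label{kernel}
N_w(\lambda)=\ell(\lambda)-\ell(\lambda-w)=\frac{\sinh(w/2)}{\cosh(w/2)+\cosh(\lambda-w/2)}.
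\end{equation}

\begin{Thm}[Grabovsky, Milton and Welters \cite{GMW}]\label{th:GMW}
Let $c>1$. The formula
\begin{equation}\label{exp}
\log f(e^w)=\int_\R N_w(\lambda)\xi(\lambda)\,d\lambda,\qquad w\in\R,
\end{equation}
is a bijection between $\CM_c$ and the measurable functions $\xi:\R\to[0,1]$, taken modulo null sets, for which $\xi-1/2$ is odd and has period $2\log c$.
\end{Thm}

These two theorems describe the weakly associative means under three standing hypotheses: $\sigma$ is symmetric, $g$ is an increasing homeomorphism, and $\CA=B(H)$. Moln\'ar's proof uses all three, since it rests on rank-one projections and on the order automorphisms of $B(H)^{++}$. In general $C^*$-algebras, associativity has been examined for particular operations, such as the Heron and Wasserstein means \cite{MS,GLMN}. We are not aware of an earlier answer to the following question.

\begin{Prob}
Which pairs $(\sigma,g)$ satisfy \eqref{WA} when these hypotheses are dropped?
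\end{Prob}

It is enough to consider nontrivial means. A nonzero connection is a multiple of a mean, and the factor can be absorbed in $g$. For a trivial mean, \eqref{WA} says that $g\circ g=g$.

We ask of $g$ only that the functional calculus define a self-map of $\CA^{++}$. Accordingly, $g:(0,\infty)\to(0,\infty)$ is called \emph{admissible} in each of these situations:
\begin{itemize}
\item $\CA$ is finite-dimensional and $g$ is arbitrary;
\item $\CA$ is a von Neumann algebra, $g$ is Borel, and $\log g$ is locally bounded;
\item $\CA$ is arbitrary and $g$ is continuous.
\end{itemize}
Our main result is the following.

\begin{Thm}[Arbitrary functions]\label{th:main}
Let $\CA$ be noncommutative, let $\sigma=\sigma_f$ be a nontrivial mean, and let $g$ be admissible. Then $A\diamond B=g(A\sigma B)$ satisfies \eqref{WA} if and only if one of the following holds, with identities valid for all numbers $x,y>0$:
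\begin{itemize}
\item[(a)] $\sigma$ is symmetric, and $g(f(x))=cx$ and $f(c^2x)=cf(x)$ for some $c>0$;
\item[(b)] $\sigma=\nabla$, and $g(f(x))=x+k$ for some $k>0$;
\item[(c)] $\sigma={!}$, and $g(f(x))=x/(1+kx)$ for some $k>0$;
\item[(d)] $(x\diamond1)\diamond y=x\diamond(1\diamond y)=d$ for some constant $d$.
\end{itemize}
In case (d), both sides of \eqref{WA} are identically $dI$.
\end{Thm}

In (a), either $c=1$ or $f$ is one of the functions of Theorem~\ref{th:GMW}. Case (d) forces $g$ to be constant on an interval, and on all of $(0,\infty)$ if $f$ is onto. In particular, for matrices of size at least two, a nontrivial mean satisfies \eqref{WA} with some $g$ and a nonconstant triple product if and only if it is symmetric.

If injectivity is kept, then neither the functional calculus nor noncommutativity is needed.

\begin{Thm}[Arbitrary injective transformations]\label{th:inj}
Let $\sigma=\sigma_f$ be a nontrivial mean and let $G:\CA^{++}\to\CA^{++}$ be any injective map. Then $A\diamond B=G(A\sigma B)$ satisfies \eqref{WA} if and only if $\sigma$ is symmetric and one of the following holds:
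\begin{itemize}
\item[(a)] $\sigma$ is not a power mean, and $G(f(A))=CA$ for all $A$, where $C\in\CA^{++}$ is central and $f(c^2x)=cf(x)$ for all $c\in\spec(C)$ and $x>0$;
\item[(b)] $f=f_{r,1/2}$, and $G(f(A))=(A^r+K)^{1/r}$ for all $A$, where $0\le K\in\CA$, and $K\in\CA_c$ if $|r|<1$.
\end{itemize}
\end{Thm}

An example in Section~\ref{sec:concl} shows that noncommutativity cannot be removed from Theorem~\ref{th:main}, and that injectivity cannot be removed from Theorem~\ref{th:inj}. Both proofs depend on the equation
\begin{equation}\label{bal}
\Phi(A)\,\sigma\,B=A\,\sigma\,\Psi(B),\qquad A,B\in\CA^{++},
\end{equation}
in two unknown maps. We call it the \emph{balance equation}.

\begin{Thm}[The balance equation]\label{th:bal}
Let $\sigma=\sigma_f$ be a nontrivial mean. Two maps $\Phi,\Psi:\CA^{++}\to\CA^{++}$ satisfy \eqref{bal} if and only if one of the following holds:
\begin{itemize}
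\item[(a)] $\sigma$ is not a power mean, $\Phi(A)=PA$ and $\Psi(B)=QB$, where $P,Q\in\CA^{++}$ are central and $f(xPQ)=f(x)P$ for all $x>0$;
\item[(b)] $f=f_{r,t}$, $\Phi(A)=(A^r+tK)^{1/r}$ and $\Psi(B)=(B^r+(1-t)K)^{1/r}$, where $0\le K\in\CA$, and $K\in\CA_c$ if $|r|<1$.
\end{itemize}
\end{Thm}

Theorem~\ref{th:bal} is proved in Section~\ref{sec:bal}, and Theorems~\ref{th:main} and~\ref{th:inj} in Section~\ref{sec:wa}. Unlike \eqref{WA}, the balance equation does bring in nonsymmetric analogues of the Moln\'ar means, and Section~\ref{sec:explicit} extends Theorem~\ref{th:GMW} to them. In Section~\ref{sec:concl} we obtain sharp bounds for these means and a joint characterization of $\nabla$, $!$ and $\#$.

\section{Characterization of the solutions of the balance equation}\label{sec:bal}

Our arguments use much less than operator monotonicity.

\begin{Def}
Let $\CF$ be the class of $C^1$ functions $f:(0,\infty)\to(0,\infty)$ with $f(1)=1$ such that both $f$ and $f_\perp(x)=x/f(x)$ are concave and have strictly positive derivatives.
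\end{Def}

A nonconstant function $h$ on $(0,\infty)$ that is monotone on $2\times2$ matrices is $C^1$, with $h'>0$ and $(h')^{-1/2}$ concave \cite[Chap.~VII]{Don}. A positive concave function on $(0,\infty)$ is nondecreasing, so $h$ is concave. Since $f_\perp(x)=1/\tf(1/x)$, the representing function of every nontrivial mean lies in $\CF$. The same is true of the nontrivial Kubo--Ando means of finite order $n\ge2$, for which $f$ and $\tf$ are only monotone on $n\times n$ matrices \cite{FM}.

\emph{In this section and the next, $f$ is any member of $\CF$ and $\sigma$ is defined by the formula in \eqref{KA}.} Theorems~\ref{th:main}--\ref{th:bal} will therefore also be proved for means of finite order.

Put
\[
m(x,y)=xf(y/x)=y\tf(x/y),\qquad J=f((0,\infty)),\qquad \tJ=\tf((0,\infty)).
\]
The function $m$ is homogeneous of degree one and has positive partial derivatives $m_1,m_2$. The sets $J$ and $\tJ$ are open intervals containing $1$. The transform $h(x)\mapsto xh(1/x)$ preserves concavity, so $\tf\in\CF$. We have
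\begin{equation}\label{transp}
A\sigma I=\tf(A),\qquad I\sigma B=f(B),\qquad A\sigma_fB=B\sigma_{\tf}A.
\end{equation}
The last identity follows from $Zf(Z^*Z)=f(ZZ^*)Z$ with $Z=B^{1/2}A^{-1/2}$. We also need the multiplicative group
\begin{align*}
\Gamma_f&=\{(a,b)\in(0,\infty)^2: m(ax,y)=m(x,by)\text{ for all }x,y>0\}\\
&=\{(a,b)\in(0,\infty)^2: f(abx)=af(x)\text{ for all }x>0\}.
\end{align*}
It is immediate from \eqref{KA} that
\begin{equation}\label{scale}
(aA)\sigma B=A\sigma(bB),\qquad (a,b)\in\Gamma_f.
\end{equation}

We begin with two facts about the operation $\sigma$ itself.

\begin{Lem}\label{lem:spec}
If $\spec(A^{-1/2}BA^{-1/2})$ lies in a compact interval $L\subset(0,\infty)$, then $\spec(A\sigma B)\subseteq\spec(A)\cdot f(L)$.
\end{Lem}
\begin{proof}
Write $f(L)=[u-v,u+v]$ and $F=f(A^{-1/2}BA^{-1/2})$, so that $\|F-uI\|\le v$. Let $\lambda>0$ lie outside $\spec(A)\cdot f(L)$. Then the spectrum of the self-adjoint element $\lambda A^{-1}-uI$ misses $[-v,v]$. By the Neumann series, $\lambda A^{-1}-F$ is invertible. Hence so is $\lambda I-A\sigma B=A^{1/2}(\lambda A^{-1}-F)A^{1/2}$.
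\end{proof}

The affine formula in the next lemma is known; see, for example, \cite{FM}. What we need in addition is the monotonicity of its coefficient.

\begin{Lem}\label{lem:affine}
The function $\rho(s_1,s_2)=f(s_1)/f[s_1,s_2]-s_1$ is positive and symmetric. Both $\rho$ and $s_1s_2/\rho$ are nondecreasing in each variable. If $A,B\in M_2^{++}$ and $s_1,s_2$ are the eigenvalues of $A^{-1}B$, then
\begin{equation}\label{affine}
A\sigma B=\beta_{A,B}\,(\rho_{A,B}A+B),\qquad \beta_{A,B}=f[s_1,s_2],\quad \rho_{A,B}=\rho(s_1,s_2).
\end{equation}
\end{Lem}
\begin{proof}
Direct computation gives
\[
\rho(s_1,s_2)=f(s_1)f(s_2)\,\frac{f_\perp[s_1,s_2]}{f[s_1,s_2]},
\]
so $\rho$ is positive and symmetric. By concavity $f[s_1,s_2]$ is nonincreasing in $s_2$. Thus $\rho$ is nondecreasing in $s_2$, and by symmetry in $s_1$. The display also shows that replacing $f$ by $f_\perp\in\CF$ replaces $\rho$ by $s_1s_2/\rho$, so this function is nondecreasing too. Finally, $f(s)=\beta_{A,B}(\rho_{A,B}+s)$ on the spectrum of $A^{-1/2}BA^{-1/2}$, which gives \eqref{affine}.
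\end{proof}

Next we solve the balance equation for numbers. Power means enter through homogeneity, much as in the classical description of homogeneous quasi-arithmetic means \cite[Theorem~84]{HLP}.

\begin{Lem}\label{lem:scalar}
Let $W\subseteq(0,\infty)$ be a nonempty open interval. Suppose that $\phi,\psi:(0,\infty)\to(0,\infty)$ satisfy
\begin{equation}\label{scalar}
m(\phi(x),y)=m(x,\psi(y))
\end{equation}
whenever $x=1$, or $y=1$, or $x\in W$.
\begin{itemize}
\item[(i)] If $f=f_{r,t}$, then $\phi(x)=(x^r+tk)^{1/r}$ and $\psi(y)=(y^r+(1-t)k)^{1/r}$ for some $k\ge0$.
\item[(ii)] If $f$ is not of the form \eqref{power}, then $\phi(x)=ax$ and $\psi(y)=by$ for some $(a,b)\in\Gamma_f$.
\end{itemize}
\end{Lem}
\begin{proof}
(i): The equation reads $(1-t)(\phi(x)^r-x^r)=t(\psi(y)^r-y^r)$. The cases $x=1$ and $y=1$ show that both sides equal one constant $t(1-t)k$. Since $x^r+tk>0$ for all $x$, we have $k\ge0$.

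(ii): The same two cases give $\phi(x)=\tf^{-1}(m(x,\psi(1)))$ and $\psi(y)=f^{-1}(m(\phi(1),y))$. So $\phi$ and $\psi$ are $C^1$ with positive derivatives. Differentiating \eqref{scalar} on $W\times(0,\infty)$ gives
\[
m_1(x,\psi(y))=\phi'(x)\,m_1(\phi(x),y),\qquad m_2(x,\psi(y))=m_2(\phi(x),y)/\psi'(y).
\]
Expand both sides of \eqref{scalar} by Euler's identity $m=xm_1+ym_2$ and substitute these relations. The result is
\begin{equation}\label{sep}
u(x)\,R(y/\phi(x))=v(y),\qquad x\in W,\ y>0,
\end{equation}
where
\[
u(x)=\phi(x)-x\phi'(x),\qquad v(y)=\frac{\psi(y)}{\psi'(y)}-y,\qquad R(s)=\frac{f(s)}{f'(s)}-s=\rho(s,s)>0.
\]

Suppose that $u$ has a zero in $W$. Then $v\equiv0$, and hence $u\equiv0$ on $W$. Thus $\psi(y)=by$ for all $y$, and $\phi(x)=ax$ on $W$. By homogeneity $(a,b)\in\Gamma_f$, and the case $y=1$ gives $\phi(x)=ax$ for all $x$.

Suppose now that $u$ has no zero in $W$. The numbers $\lambda>0$ for which $R(\lambda s)/R(s)$ is independent of $s$ form a group. By \eqref{sep} this group contains $\phi(x)/\phi(x')$ for all $x,x'\in W$, so it is all of $(0,\infty)$. Hence $R/R(1)$ is multiplicative and continuous, and $R(s)=\gamma s^{1-r}$ with $\gamma>0$ and $r\in\R$. By Lemma~\ref{lem:affine}, $R$ and $s^2/R$ are nondecreasing, so $|r|\le1$. Now integrate $f'/f=s^{r-1}/(s^r+\gamma)$ and put $t=1/(1+\gamma)$. If $r\ne0$ we get $f=f_{r,t}$, which is excluded. So $r=0$ and $f(s)=s^t$. Then \eqref{scalar} reads $(\phi(x)/x)^{1-t}=(\psi(y)/y)^t$. Both sides are constant, and the conclusion follows.
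\end{proof}

Let $\Phi,\Psi$ solve \eqref{bal}, and put $P=\Phi(I)$, $Q=\Psi(I)$. Setting $B=I$ or $A=I$ shows that $\spec(A\sigma Q)\subset\tJ$, that $\spec(P\sigma B)\subset J$, and that
\begin{equation}\label{PQ}
\Phi(A)=\tf^{-1}(A\sigma Q),\qquad \Psi(B)=f^{-1}(P\sigma B),\qquad \tf(P)=f(Q).
\end{equation}
In particular, $\Phi$ and $\Psi$ are continuous and are determined by $P$. The next lemma shows how noncommutativity restricts $P$.

\begin{Lem}\label{lem:M2}
Let $\Phi,\Psi$ solve \eqref{bal} on $M_2^{++}$, with $P=\diag(a_1,a_2)$. If $f$ is not of the form \eqref{power}, then $a_1=a_2$. If $f=f_{r,t}$ with $|r|<1$, then $a_1=a_2=1$.
\end{Lem}
\begin{proof}
By \eqref{PQ}, $Q=\diag(b_1,b_2)$ with $f(b_i)=\tf(a_i)$. Moreover, $\Phi$ and $\Psi$ map diagonal matrices to diagonal matrices, acting on the $i$th entry by functions $\phi_i$ and $\psi_i$. Each pair $(\phi_i,\psi_i)$ solves \eqref{scalar}. Take
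\begin{equation}\label{Beps}
A=\diag(x_1,x_2),\qquad B=\begin{pmatrix}1&\varepsilon\\ \varepsilon&1\end{pmatrix},\qquad 0<\varepsilon<1.
\end{equation}
By \eqref{affine}, the $(1,2)$ entry of \eqref{bal} is $\beta_{\Phi(A),B}\,\varepsilon=\beta_{A,\Psi(B)}\Psi(B)_{12}$. So the ratio $\beta_{\Phi(A),B}/\beta_{A,\Psi(B)}$ does not depend on $x_1,x_2$. Letting $\varepsilon\to0$, we obtain a constant $\kappa$ such that
\begin{equation}\label{dd}
f\Big[\frac1{\phi_1(x_1)},\frac1{\phi_2(x_2)}\Big]=\kappa\, f\Big[\frac{b_1}{x_1},\frac{b_2}{x_2}\Big],\qquad x_1,x_2>0.
\end{equation}

Suppose that $f$ is not of the form \eqref{power} and that $a_1\ne a_2$. By Lemma~\ref{lem:scalar}, $\phi_i(x)=a_ix$ and $f(a_ib_is)=a_if(s)$. Since some $a_i\ne1$, we have $f(0+)=0$. Equation \eqref{dd} becomes
\[
f[s_1,s_2]=\kappa f[a_1b_1s_1,a_2b_2s_2].
\]
Letting $s_2\to0$ gives $\kappa=b_1$, and letting $s_1\to0$ gives $\kappa=b_2$. Hence $b_1=b_2$ and $a_1=a_2$, a contradiction.

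Suppose that $f=f_{r,t}$ with $0<r<1$. Then $\phi_i(x)=(x^r+tk_i)^{1/r}$ with $k_i\ge0$. If $k_1>0$, let $x_1\to0$ in \eqref{dd}. Since $f(s)/s\to t^{1/r}$ as $s\to\infty$, we get
\[
f\big[(tk_1)^{-1/r},1/\phi_2(x_2)\big]=\kappa t^{1/r}\qquad\text{for all }x_2>0.
\]
This contradicts the strict concavity of $f$. Thus $k_1=0$, and likewise $k_2=0$, so $a_1=a_2=1$. If $-1<r<0$, apply this to the maps $A\mapsto\Phi(A^{-1})^{-1}$ and $B\mapsto\Psi(B^{-1})^{-1}$, which solve \eqref{bal} for $f_{-r,t}$.
\end{proof}

To pass from $\CA$ to $M_2$ we use Kadison's transitivity theorem \cite[Sec.~5.4]{KR}: if $\pi$ is an irreducible representation of $\CA$ on $H$, then on any finite-dimensional subspace of $H$ every self-adjoint operator in $B(H)$ agrees with $\pi(Y)$ for some self-adjoint $Y\in\CA$.

\begin{Lem}\label{lem:transfer}
Let $\pi$ be an irreducible representation of $\CA$ on $H$, and let $V_n:\mathbb C^2\to H$ be linear isometries. For $X_n\in\CA^{++}$ and $X\in M_2^{++}$, write $X_n\rightsquigarrow X$ if the spectra of all $X_n$ lie in one compact interval $L\subset(0,\infty)$ and $\|\pi(X_n)V_n-V_nX\|\to0$. Then:
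\begin{itemize}
\item[(i)] $X$ is determined by the sequence, $\spec(X)\subseteq L$, and $h(X_n)\rightsquigarrow h(X)$ for every continuous $h:L\to(0,\infty)$;
\item[(ii)] $A_n\rightsquigarrow A$ and $B_n\rightsquigarrow B$ imply $A_n\sigma B_n\rightsquigarrow A\sigma B$;
\item[(iii)] for every $X\in M_2^{++}$ there is a sequence with $X_n\rightsquigarrow X$.
\end{itemize}
\end{Lem}
\begin{proof}
We have $X=\lim V_n^*\pi(X_n)V_n$, which gives the first two claims of (i). For bounded sequences, the relation $\|\pi(X_n)V_n-V_nX\|\to0$ is preserved by linear combinations and products. Polynomial approximation gives the rest of (i), and (ii) follows from \eqref{KA}. For (iii), the transitivity theorem provides self-adjoint $Y_n\in\CA$ with $\pi(Y_n)V_n=V_nX$. Take $X_n=h(Y_n)$, where $h$ is a continuous retraction of $\R$ onto the convex hull of $\spec(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bal}]
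If $f=f_{r,t}$ with $r=\pm1$, then \eqref{bal} reads
\[
(1-t)(\Phi(A)^r-A^r)=t(\Psi(B)^r-B^r).
\]
This holds exactly when both sides equal one constant $t(1-t)K$, and letting $A^r\to0$ shows that $K\ge0$. From now on we exclude these means.

($\Leftarrow$): It is enough to check \eqref{bal} in each irreducible representation $\pi$. In case (a), $\pi(P)$ and $\pi(Q)$ are scalars forming a pair in $\Gamma_f$, and \eqref{scale} applies. In case (b), either $\pi(K)=0$ or $\pi$ is one-dimensional, and in both situations the identity is clear.

($\Rightarrow$): Let $\pi$ be irreducible of dimension at least two, and let $a_1$ and $a_2$ be the least and greatest points of $\spec(\pi(P))$. There are isometries $V_n$ for which the constant sequence $P$ satisfies
\[
P\rightsquigarrow P_0=\diag(a_1,a_2).
\]
Indeed, if $a_1=a_2$, any isometries will do. Otherwise, send the two basis vectors to unit vectors in the spectral subspaces of $\pi(P)$ for disjoint intervals shrinking to $a_1$ and $a_2$. By \eqref{PQ} and Lemma~\ref{lem:transfer}(i), $Q\rightsquigarrow Q_0=f^{-1}(\tf(P_0))$.

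Given $A,B\in M_2^{++}$, choose $A_n\rightsquigarrow A$ and $B_n\rightsquigarrow B$. By \eqref{transp} and Lemma~\ref{lem:spec}, the spectra of all $A_n\sigma Q$ lie in one compact subset of
\[
\spec(Q)\cdot\tJ=\bigcup_{x>0}\spec\big((xI)\sigma Q\big)\subseteq\tJ.
\]
Lemma~\ref{lem:transfer} therefore gives $\Phi(A_n)\rightsquigarrow\Phi_0(A):=\tf^{-1}(A\sigma Q_0)$. In the same way, $\Psi(B_n)\rightsquigarrow\Psi_0(B):=f^{-1}(P_0\sigma B)$. Passing to the limit in $\Phi(A_n)\sigma B_n=A_n\sigma\Psi(B_n)$ shows that $\Phi_0,\Psi_0$ solve \eqref{bal} on $M_2^{++}$, and $\Phi_0(I)=P_0$. By Lemma~\ref{lem:M2}, $\pi(P)$ is a scalar, and $\pi(P)=I$ if $\sigma$ is a power mean.

Thus in every irreducible representation, including the one-dimensional ones, $\pi(P)=aI$ and $\pi(Q)=bI$ for some numbers $a,b$. In particular $P$ and $Q$ are central. By \eqref{PQ},
\[
\pi(\Phi(A))=\phi(\pi(A)),\qquad \pi(\Psi(B))=\psi(\pi(B)),
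\]
where $\phi(x)=\tf^{-1}(m(x,b))$ and $\psi(y)=f^{-1}(m(a,y))$. Taking $A$ and $B$ scalar in \eqref{bal} shows that $\phi,\psi$ solve \eqref{scalar}. Irreducible representations separate the points of $\CA$, so Lemma~\ref{lem:scalar} gives (a), or gives (b) with $K=(P^r-I)/t$.
\end{proof}

\section{Characterization of the weakly associative means}\label{sec:wa}

For injective transformations, little remains to be done.

\begin{proof}[Proof of Theorem~\ref{th:inj}]
As $G$ is injective, \eqref{WA} is equivalent to \eqref{bal} for $\Phi(A)=G(\tf(A))$ and $\Psi(B)=G(f(B))$. Sufficiency is then contained in Theorem~\ref{th:bal}.

For necessity, note that $\Phi(I)=G(I)=\Psi(I)$. In Theorem~\ref{th:bal} this forces $P=Q$ in case (a), and $tK=(1-t)K$ in case (b). Either way $\Phi=\Psi$, and injectivity gives $\tf=f$. A symmetric power mean has $t=f'(1)=\tf'(1)=1-t$. The stated formulas follow, after renaming $K/2$ as $K$.
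\end{proof}

For an arbitrary function $g$ we cannot cancel the outer $g$ in \eqref{WA}. We use instead the fact that a $2\times2$ matrix $g(X)$, unless it is scalar, determines the eigenvectors of $X$. For a real symmetric nondiagonal $2\times2$ matrix $X$, set
\[
\chi(X)=\frac{X_{22}-X_{11}}{X_{12}}.
\]
Any function of $X$ is a linear combination of $I$ and $X$. Hence
\begin{equation}\label{chi1}
g(X)\text{ is scalar,}\quad\text{or}\quad g(X)\text{ is nondiagonal and }\chi(g(X))=\chi(X).
\end{equation}
Let $A=\diag(x_1,x_2)$ and let $C\in M_2^{++}$ be real and nondiagonal. By \eqref{affine}, $A\sigma C$ is nondiagonal and
\begin{equation}\label{chi2}
\chi(A\sigma C)=\chi(C)+\frac{(x_2-x_1)\,\rho_{A,C}}{C_{12}}.
\end{equation}

\begin{Lem}\label{lem:turn}
Let $x>0$ and let $C\in M_2^{++}$ be real and nondiagonal. Then $z\mapsto\chi(\diag(x,z)\,\sigma\,C)$ is injective on $(0,\infty)$.
\end{Lem}
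\begin{proof}
Put $A=\diag(x,z)$ and $\varrho(z)=\rho_{A,C}$. The eigenvalues $s_1\le s_2$ of $A^{-1}C$ are those of $C^{1/2}A^{-1}C^{1/2}$, so they are nonincreasing in $z$. Their product is $\det C/(xz)$. By Lemma~\ref{lem:affine}, both $\varrho(z)$ and $1/(z\varrho(z))$ are nonincreasing. Thus $(z-x)\varrho(z)$ is the sum of the nondecreasing functions $z\varrho(z)$ and $-x\varrho(z)$. These two cannot both be constant on an interval, so their sum is strictly increasing. Now use \eqref{chi2}.
\end{proof}

Put $\phi=g\circ\tf$ and $\psi=g\circ f$. On $M_2$, the law \eqref{WA} becomes
\begin{equation}\label{WA2}
g(\phi(A)\,\sigma\,B)=g(A\,\sigma\,\psi(B)),\qquad A,B\in M_2^{++}.
\end{equation}
In the next two lemmas, $g:(0,\infty)\to(0,\infty)$ is any function satisfying \eqref{WA2}. By \eqref{transp}, replacing $f$ by $\tf$ preserves \eqref{WA2} and exchanges $\phi$ with $\psi$. We refer to this as \emph{transposition}.

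\begin{Lem}\label{lem:dich}
If $\phi$ or $\psi$ is not injective, then case (d) of Theorem~\ref{th:main} holds.
\end{Lem}
\begin{proof}
By transposition we may assume that $\phi(z_1)=\phi(z_2)=a$ with $z_1\ne z_2$. We claim that $g(m(\phi(x),y))=g(a)$ for all $x,y>0$. Together with the scalar case of \eqref{WA2}, this gives (d).

Suppose the claim fails at $(x,y)$. Put $D=\diag(\phi(x),a)$ and
\[
X_0=D\,\sigma\diag(y,a)=\diag\big(m(\phi(x),y),\,a\big).
\]
Then $g(X_0)$ is not scalar. Let $X$ be the conjugate of $X_0$ by a real rotation through a small nonzero angle. Both $X$ and $g(X)$ are nondiagonal. The spectrum of $D^{-1/2}XD^{-1/2}$ still lies in the open interval $J$, so $X=D\sigma B$ for the real matrix
\[
B=D^{1/2}f^{-1}(D^{-1/2}XD^{-1/2})D^{1/2}\in M_2^{++}.
\]
Let $A_i=\diag(x,z_i)$ and $C=\psi(B)$. Since $\phi(A_i)=D$, equation \eqref{WA2} gives $g(A_i\sigma C)=g(X)$ for $i=1,2$. In particular $C$ is nondiagonal. By \eqref{chi1},
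\[
\chi(A_1\sigma C)=\chi(X)=\chi(A_2\sigma C),
\]
which contradicts Lemma~\ref{lem:turn}.
\end{proof}

\begin{Lem}\label{lem:reg}
If $\phi$ and $\psi$ are injective, then they satisfy the hypotheses of Lemma~\ref{lem:scalar}. Moreover, $\phi=\psi$ and $f=\tf$.
\end{Lem}
\begin{proof}
The assumption says that $g$ is injective on $J$ and on $\tJ$. For each $x$, the numbers $f(x)$ and $\tf(x)$ lie on the same side of $1$, so one of these two intervals contains both. Consequently
\begin{equation}\label{cancel}
\phi(x)=\psi(x)\quad\Longrightarrow\quad \tf(x)=f(x).
\end{equation}

\emph{Step 1: formulas near $1$.} Let $c=g(1)=\phi(1)=\psi(1)$. At $A=B=I$, equation \eqref{WA2} says $\phi(c)=\psi(c)$. Hence $m(c,1)=m(1,c)\in J\cap\tJ$. It follows that
\[
U=\{x:m(x,c)\in\tJ\},\qquad V=\{y:m(c,y)\in J\}
\]
are open intervals containing $1$. Apply \eqref{WA2} to $(xI,I)$ and to $(I,yI)$, and cancel $g$. This gives
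\begin{equation}\label{local}
\phi(x)=\tf^{-1}(m(x,c))\quad(x\in U),\qquad \psi(y)=f^{-1}(m(c,y))\quad(y\in V).
\end{equation}
In particular, $\psi$ is strictly increasing near $1$.

\emph{Step 2: $\phi$ is increasing on $(0,\infty)$.} Let $x_1<x_2$, and take $A,B$ as in \eqref{Beps} with $\varepsilon$ small. The nondiagonal matrix $X=\phi(A)\sigma B$ is close to $\tf(\phi(A))$, so its two distinct eigenvalues lie in $\tJ$. Hence $g(X)$ is not scalar. The matrix $C=\psi(B)$ has equal diagonal entries, and
\[
C_{12}=\tfrac12\big(\psi(1+\varepsilon)-\psi(1-\varepsilon)\big)>0.
\]
By \eqref{WA2} and \eqref{chi1}, $\chi(X)=\chi(A\sigma C)$. By \eqref{chi2}, this means that
\[
\frac{(\phi(x_2)-\phi(x_1))\,\rho_{\phi(A),B}}{\varepsilon}=\frac{(x_2-x_1)\,\rho_{A,C}}{C_{12}}>0.
\]

\emph{Step 3: $U=V=(0,\infty)$.} Suppose that $U$ has an endpoint $x_0\in(0,\infty)$. Then $m(x_0,c)$ is an endpoint of $\tJ$. By \eqref{local}, $\phi(x)$ tends to $0$ or $\infty$ as $x\to x_0$ within $U$. This is impossible, because $\phi(x_0/2)\le\phi(x)\le\phi(2x_0)$ near $x_0$. So $U=(0,\infty)$, and $V=(0,\infty)$ by transposition. Thus \eqref{scalar} holds whenever $x=1$ or $y=1$. Also $cJ\subseteq J$, since $m(c,y)=cf(y/c)$.

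\emph{Step 4: the interval $W$.} If $c=1$, then \eqref{local} shows that $\phi$ and $\psi$ are the identity, and \eqref{scalar} holds everywhere. If $c>1$, then $J$ is unbounded above. For $x\in W=(1,\infty)$ we have $\phi(x)>1$, and so
\[
m(\phi(x),y)>f(y),\qquad m(x,\psi(y))>f(\psi(y)).
\]
Both left-hand sides therefore lie in $J$, where $g$ is injective, and \eqref{WA2} gives \eqref{scalar}. If $c<1$, then $\inf J=0$, and the same argument works on $W=(0,1)$ with the inequalities reversed.

Lemma~\ref{lem:scalar} now applies. In both of its cases, $\phi(1)=\psi(1)$ implies $\phi=\psi$. Then \eqref{cancel} gives $f=\tf$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
($\Rightarrow$): We first check that \eqref{WA} implies \eqref{WA2}. A noncommutative von Neumann algebra, in particular a noncommutative finite-dimensional $C^*$-algebra, contains a $*$-subalgebra isomorphic to $M_2$. If $e$ is the unit of this subalgebra, apply \eqref{WA} to $A+(I-e)$ and $B+(I-e)$. For general $\CA$ and continuous $g$, take an irreducible representation of dimension at least two and any isometries $V_n$. Choose $A_n\rightsquigarrow A$ and $B_n\rightsquigarrow B$, and pass to the limit in \eqref{WA} by Lemma~\ref{lem:transfer}.

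Assume that (d) fails. By Lemmas~\ref{lem:dich} and~\ref{lem:reg}, $\sigma$ is symmetric and $\phi=\psi=g\circ f$ is as in Lemma~\ref{lem:scalar}. If $\sigma$ is not a power mean, this is (a). Otherwise $f=f_{r,1/2}$ and $\phi(x)=(x^r+k)^{1/r}$ with $k\ge0$. The value $k=0$ gives (a) with $c=1$. If $k>0$ and $r=\pm1$, we have (b) or (c).

It remains to show that $|r|<1$ forces $k=0$. For $A,B\in M_2^{++}$ near $I$, the spectra of $\phi(A)\sigma B$ and $A\sigma\phi(B)$ are close to $f(\phi(1))$, and so lie in $J$. Since $g$ is injective on $J$, equation \eqref{WA2} shows that these two matrices are equal. The explicit functions $f$ and $\phi$ are real analytic, so both matrices depend real analytically on $(A,B)$. The set $M_2^{++}\times M_2^{++}$ is connected, and hence they are equal everywhere. Lemma~\ref{lem:M2} gives $\phi(1)=1$, that is, $k=0$.

($\Leftarrow$): In cases (a)--(c) we have $\phi=\psi$ and $\phi(A)\sigma B=A\sigma\phi(B)$, by \eqref{scale} or by inspection. So \eqref{WA} holds.

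In case (d), $g=d$ on $S\cdot J$, where $S$ is the range of $\phi$. Because $J$ is open, $S\cdot J=\overline S\cdot J$, with the closure taken in $(0,\infty)$. Since $\spec(\phi(A))\subseteq\overline S$, Lemma~\ref{lem:spec} gives $g(\phi(A)\sigma B)=dI$. The same argument with $\tf$ in place of $f$ gives $g(A\sigma\psi(B))=dI$.
\end{proof}

\section{Explicit characterization of the weighted Moln\'ar classes}\label{sec:explicit}

We return to operator monotone functions. By Theorem~\ref{th:bal}, the balance equation for a nontrivial mean has a solution other than the identity maps exactly when $\sigma$ is a power mean or $\Gamma_f\ne\{(1,1)\}$. If $(a,b)\in\Gamma_f$, then $\tf(a)=f(b)$, so $a-1$ and $b-1$ have the same sign. A nontrivial group $\Gamma_f$ therefore contains a pair $(q^\theta,q^{1-\theta})$ with $q>1$ and $0<\theta<1$. This leads to the following definition.

\begin{Def}[Weighted Moln\'ar class]
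For $q>1$ and $0<\theta<1$, let $\CM_{q,\theta}$ be the set of $f\in OM_+$ such that $f(1)=1$ and $f(qx)=q^\theta f(x)$ for all $x>0$.
\end{Def}

The same scaling law has been studied for Bernstein functions in connection with semistable distributions \cite{KL}. As in \cite{GMW}, our tool is the exponential representation of operator monotone functions; see \cite[Appendix]{KN} or \cite[Chap.~6]{SSV}. In logarithmic variables it reads as follows.

\begin{Thm}[Exponential representation]\label{th:exp}
Formula \eqref{exp} is a bijection between the functions $f\in OM_+$ with $f(1)=1$ and the measurable functions $\xi:\R\to[0,1]$, taken modulo null sets.
\end{Thm}

We call $\xi$ the \emph{density} of $f$.

\begin{Thm}\label{th:param}
Let $p=\log q$. Formula \eqref{exp} is a bijection between $\CM_{q,\theta}$ and the $p$-periodic densities with $\int_0^p\xi=\theta p$. The mean $\sigma_f$ is symmetric if and only if $\xi-1/2$ is odd.
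\end{Thm}
\begin{proof}
From \eqref{kernel} we have $N_{w+\mu}(\lambda)-N_\mu(\lambda)=N_w(\lambda-\mu)$. Hence
\begin{equation}\label{shift}
x\mapsto f(e^\mu x)/f(e^\mu)\quad\text{has density}\quad\xi(\,\cdot+\mu).
\end{equation}
By the uniqueness in Theorem~\ref{th:exp}, $f(qx)=f(q)f(x)$ for all $x$ if and only if $\xi$ is $p$-periodic. In that case the telescoping sum $\sum_{n\in\mathbb Z}N_p(\lambda+np)=1$ gives $\log f(q)=\int_0^p\xi$. This proves the first claim.

Next, $\int_\R N_w=w$ and $N_{-w}(-\lambda)=-N_w(\lambda)$. So $\tf$ has density $1-\xi(-\lambda)$, which proves the second claim.
\end{proof}

Symmetric members occur only for $\theta=1/2$. With $q=c^2$ they are the functions of Theorem~\ref{th:GMW}.

\section{Conclusions}\label{sec:concl}

We close with three complements. The first is that the remaining hypotheses of Theorems~\ref{th:main} and~\ref{th:inj} are needed. Take the nonsymmetric mean $A\sigma B=(2A+B)/3$. Let $g$ be the continuous nondecreasing function that is affine on $[1/2,2/3]$ and satisfies
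\[
g(s)=\frac{3s+1}2\quad(s\le1/2),\qquad g(s)=\min\{3s,5/2\}\quad(s\ge2/3).
\]
Then $x\diamond1=x+1$ for $x\le1/4$, and $1\diamond y=y+2$ for $y\le1/2$. Using the monotonicity of $g$ outside these ranges, we find
\[
(x\diamond1)\diamond y=x\diamond(1\diamond y)=\min\{2x+y+2,\,5/2\},\qquad x,y>0.
\]
So \eqref{WA} holds on every commutative algebra, with a nonconstant triple product, and Theorem~\ref{th:main} is false there. On an arbitrary $\CA$, choose a state $\omega$ and put $G(X)=g(\omega(X))I$. This continuous noninjective map satisfies \eqref{WA} for the same mean, so Theorem~\ref{th:inj} is false without injectivity. We do not classify solutions of this kind.

The second concerns order. It is shown in \cite{GMW} that $\CM_c$ has a least and a greatest element, by studying a periodized kernel as an elliptic function. We use the same device, but without symmetry the outcome is different. Let $\xi_0$ be the indicator function of $[-\theta p/2,\theta p/2]+p\mathbb Z$, where $p=\log q$. Integrating \eqref{kernel} shows that $\xi_0$ is the density of
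\[
F(x)=\prod_{n\in\mathbb Z}\frac{(x+q^{\,n-\theta/2})(1+q^{\,n+\theta/2})}{(x+q^{\,n+\theta/2})(1+q^{\,n-\theta/2})}.
\]
Thus $F\in\CM_{q,\theta}$, and $F(1/x)=1/F(x)$ because $\xi_0$ is even. By the scaling law, it is enough to bound the members of $\CM_{q,\theta}$ on $(1,q)$.

\begin{Thm}[Order structure of the weighted classes]
For $f\in\CM_{q,\theta}$ and $1<x<q$,
\[
q^\theta F\big(\sqrt{x/q}\,\big)^2\le f(x)\le F\big(\sqrt x\,\big)^2.
\]
For each such $x$, each bound is attained by exactly one $f$. The class $\CM_{q,\theta}$ has neither a least nor a greatest element in the pointwise order.
\end{Thm}
\begin{proof}
Let $w=\log x\in(0,p)$ and $E(\lambda)=\sum_{n\in\mathbb Z}N_w(\lambda+w/2+np)$. By Theorem~\ref{th:param},
\begin{equation}\label{per}
\log f(x)=\int_{-p/2}^{p/2}E(\lambda)\,\xi(\lambda+w/2)\,d\lambda.
\end{equation}
The function $E$ is even and elliptic, with periods $p$ and $2\pi i$. Modulo periods it has exactly two poles, both simple, at $\pi i\pm w/2$. So it takes each value twice in a period cell. Being even, it is injective on $(0,p/2)$, and hence strictly monotone there.

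The function $N_w(\,\cdot+w/2)$ is the convolution of $\ell'$ with the indicator of $[-w/2,w/2]$, and $\int_\R\ell'(\lambda)e^{i\nu\lambda}d\lambda=\pi\nu/\sinh(\pi\nu)$. Therefore
\[
\int_{-p/2}^{p/2}E(\lambda)\cos\frac{2\pi\lambda}p\,d\lambda=\frac{2\pi\sin(\pi w/p)}{\sinh(2\pi^2/p)}>0,
\]
which shows that $E$ is decreasing on $(0,p/2)$. It follows that
\[
\big(E(\lambda)-E(\theta p/2)\big)\big(\xi_0(\lambda)-\xi(\lambda+w/2)\big)\ge0,\qquad|\lambda|\le p/2.
\]
The second factor has integral zero, and the first vanishes at only two points. Hence \eqref{per} is largest exactly when $\xi=\xi_0(\,\cdot-w/2)$ a.e. Similarly, it is smallest exactly when $\xi=\xi_0(\,\cdot-w/2-p/2)$ a.e. By \eqref{shift}, the corresponding values of $f(x)$ are
\[
\frac{F(\sqrt x)}{F(1/\sqrt x)}=F(\sqrt x)^2,\qquad \frac{F(\sqrt{x/q})}{F(1/\sqrt{qx})}=q^\theta F(\sqrt{x/q})^2.
\]
The extremal densities change with $x$, so no single $f$ is extremal at every point.
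\end{proof}

Finally, Moln\'ar's question in \cite{Mol} was aimed at a common characterization of $\nabla$, $!$ and $\#$. One is obtained by varying the middle element in \eqref{WA}. Say that $\sigma$ is \emph{associative at} a set $\mathcal E\subseteq\CA^{++}$ if there is an injective $G:\CA^{++}\to\CA^{++}$ for which $A\diamond B=G(A\sigma B)$ satisfies
\[
(A\diamond E)\diamond B=A\diamond(E\diamond B),\qquad A,B\in\CA^{++},\ E\in\mathcal E.
\]
Part (ii) below uses the observation of \cite{GMW} that two incommensurate scalings single out the geometric mean.

\begin{Thm}[Characterization of the three classical means]
Let $\CA$ be noncommutative and let $\sigma=\sigma_f$ be a nontrivial mean.
\begin{itemize}
\item[(i)] For positive $c\ne1$, $\sigma$ is associative at $\{I,cI\}$ if and only if $\sigma\in\{\nabla,!\}$ or $f\in\CM_c$.
\item[(ii)] $\sigma$ is associative at $\{I,2I,3I\}$ if and only if $\sigma\in\{\nabla,!,\#\}$.
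\item[(iii)] For noncentral $E\in\CA^{++}$, $\sigma$ is associative at $\{I,E\}$ if and only if $\sigma\in\{\nabla,!\}$.
\end{itemize}
\end{Thm}
\begin{proof}
The operations $2(A\nabla B)$ and $\frac12(A\,!\,B)$ are associative. If $f\in\CM_c$, then $f$ is onto, and $G=f^{-1}$ gives $A\diamond I=I\diamond A=A$ and $A\diamond(cI)=(cI)\diamond A=cA$. With \eqref{scale}, this proves sufficiency in all three parts.

Conversely, let $\sigma\notin\{\nabla,!\}$ be associative at a set $\mathcal E$ containing $I$. By Theorem~\ref{th:inj}, $\sigma$ is symmetric. Let $\pi$ be an irreducible representation of dimension at least two. For $E\in\mathcal E$, the maps $\Phi(A)=\Psi(A)=A\diamond E$ solve \eqref{bal}. Theorem~\ref{th:bal} gives $\pi(A\diamond E)=a_E\pi(A)$ with $(a_E,a_E)\in\Gamma_f$, where $a_E=1$ for a power mean. From $I\diamond E=E\diamond I$ we get $a_EI=a_I\pi(E)$. Thus $\pi(E)=sI$ with $(s,s)\in\Gamma_f$.

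Taking $E=cI$ proves (i). Since $\pi$ was arbitrary, every $E\in\mathcal E$ is central, which proves (iii). In (ii), the closed group $\{s:(s,s)\in\Gamma_f\}$ contains $2$ and $3$, so it is $(0,\infty)$. Hence $f(s^2)=s$ for all $s>0$, and $\sigma=\#$.
\end{proof}

\end{document}
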